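\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{Randomly Oriented Yao-Yao Graphs Are Spanners in Expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{col}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cj}[thm]{Conjecture}

\newcommand{\ov}{\overrightarrow}
\newcommand{\pset}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\YY}[1]{\mathsf{YY}_{#1}}
\newcommand{\RY}[1]{\mathsf{RYY}_{#1}}
\newcommand{\Route}{\textsc{Route}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\maketitle

\begin{abstract}
The Yao-Yao graph with $k$ cones is a spanner for large even $k$, but not for odd $k$. Li and Zhan [ESA'16] conjectured that for all large $k$ it becomes a spanner, in expectation or with high probability, when every point picks its polar axis independently at random. We settle both forms of this conjecture. For every $k\geq 400$, odd or even, and every planar point set, each pair of points has expected stretch $1+O(k^{-1})$, and this order is optimal. The stretch of a pair has an exponential tail, so on $n$ points the graph is an $O(\log n)$-spanner with high probability. On the other hand, for every $k\geq3$ there are point sets on which, with high probability, the worst pair has stretch above any given constant.
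\end{abstract}

\section{Introduction}

Let $\pset$ be a finite set of points in $\R^2$, and let $G$ be a graph on $\pset$ whose edges are weighted by Euclidean length. The \emph{stretch} of a pair $u,v$ is its distance in $G$ divided by $|uv|$. The graph is a \emph{$t$-spanner} if no pair has stretch above $t$.

Fix an integer $k$ and put $\theta=2\pi/k$. Give each point $u$ an \emph{axis} $\omega_u\in\R/\theta\mathbb{Z}$. The $k$ \emph{boundary rays} of $u$ have polar angles congruent to $\omega_u$ modulo $\theta$. They divide the plane into the $k$ half-open \emph{cones} of $u$, with angles in $[\omega_u+j\theta,\omega_u+(j+1)\theta)$. Two selection steps are then carried out.
\begin{center}
\begin{minipage}{0.92\linewidth}
\begin{tabbing}
\hspace*{0.8cm}\=\kill
Yao step: in each nonempty cone of each point $u$,\\
\> find the point $v$ nearest to $u$, and call $\ov{uv}$ a \emph{Yao edge}.\\
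Reverse step: in each cone of each point $v$,\\
\> keep the shortest Yao edge entering $v$ from that cone, and discard the others.
\end{tabbing}
\end{minipage}
\end{center}
When all axes are equal, the first step gives the Yao graph \cite{yao}, and the two steps together give the \emph{Yao-Yao graph} $\YY{k}$ of Li, Wan, Wang and Frieder \cite{lwwf}. Yao graphs have stretch $1+O(k^{-1})$, but their degree is unbounded. The reverse step lowers the degree to at most $2k$ by a purely local rule, which suits wireless networks. The long-standing question was how much stretch this rule costs.

Bauer and Damian \cite{bd} proved that $\YY{k}$ is a spanner when $k\geq36$ is a multiple of six. Li and Zhan \cite{lz} extended this to all even $k\geq 84$, with stretch $6.03+O(k^{-1})$, and noted that the earlier proof yields $2+O(k^{-1})$ for multiples of six. Jin, Li and Zhan \cite{jlz} then showed that $\YY{k}$ is not a spanner for any odd $k\geq3$. The positive results depend on all points sharing one compass direction, which wireless nodes need not have (see the discussion in \cite{cont}).

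Let $\RY{k}$ be the graph obtained when the axes are independent and uniformly random, and write $d$ for its distance function. The paper of Li and Zhan ends with the following conjecture.

\begin{cj}[\cite{lz}]\label{cj}
For all sufficiently large $k$, $\RY{k}$ is a spanner, in expectation or with high probability.
\end{cj}

To our knowledge no bound on the stretch of $\RY{k}$ was known. We prove the conjecture for the expected stretch of each pair. Parity plays no role, and up to the constant in the error term the reverse step costs nothing.

\begin{thm}\label{thm:main}
Let $k\geq 400$. For every $\pset$ and all $s,z\in\pset$,
\[
\E\,d(s,z)\leq \frac{k}{k-384}\,|sz|=\bigl(1+O(k^{-1})\bigr)|sz|.
\]
There is a set of three points in which some pair has expected stretch above $1+k^{-1}$.
\end{thm}

\begin{thm}\label{thm:tail}
There is an absolute constant $c>0$ such that $\Pr[d(s,z)>t|sz|]\leq 2e^{-ct}$ for all $k\geq400$, all $\pset$, all $s,z\in\pset$ and all $t$. Hence on $n$ points $\RY{k}$ is an $O(\log n)$-spanner with probability at least $1-1/n$.
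\end{thm}

The remaining readings of Conjecture~\ref{cj} ask for a constant bound on the stretch of the worst pair, either in expectation or with high probability. Both are false for every $k$.

\begin{thm}\label{thm:lower}
For every $k\geq 3$ and $t\geq1$ there is $c>0$ with the following property. For all large $n$ there is a set of $n$ points on which $\RY{k}$ is a $t$-spanner with probability at most $e^{-cn}$.
\end{thm}

For odd $k$, Theorem~\ref{thm:lower} can be deduced from the examples of \cite{jlz}. For even $k$ it shows that the theorems of \cite{bd,lz} fail if each point may have its own axis.

\subparagraph{Our Technique}
The upper bounds are proved in two stages.
\begin{enumerate}
\item (Section~\ref{s:chain}) We work with \emph{links}, which are pairs of points with an empty sector on one side. If a link $(a,b)$ is not a Yao edge, it can be split into two links. Splitting adds length $\psi|ab|$ for a certain angle $\psi$, while the link had probability at least $\psi/\theta$ of being a Yao edge. So the loss is only a $\theta$-fraction of the expected length of the edge that we hoped to find.
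\item (Section~\ref{s:main}) A recursive search looks for edges of $\RY{k}$ along links, and splits a link when it finds none. The difficulty is that the search is adaptive: each failure reveals something about an axis that may be needed again. We show that the search can reuse one axis only in a limited way, and turn this into a supermartingale.
\end{enumerate}
For Theorem~\ref{thm:lower} (Section~\ref{s:lower}) we scatter points along a long polygonal curve. We then use the one degree of freedom of each point to aim all its long Yao edges at places where they are discarded.

\subparagraph{Related Works}
Empty regions on one side of a segment are central to \cite{bd,lz}, and our Lemma~\ref{lm:string} is an analogue of their path bounds of the form $x+O(|y|)$. Splitting a pair at the next point on its other side recalls the analysis of Delaunay triangulations by Keil and Gutwin \cite{kg}. Lemma~\ref{lm:plain} is the usual routing in continuous Yao graphs \cite{cont}. The use of a fractal curve with auxiliary points that break long edges comes from \cite{jlz}, and fractals were used earlier by Eppstein \cite{epp} for $\beta$-skeletons.

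Yao-Yao graphs with $k>6$ are weak spanners and power spanners \cite{svz}, but these properties do not bound the stretch. Bounded degree and stretch $1+O(k^{-1})$ can be guaranteed by more elaborate constructions. Sink spanners \cite{adm,lwwf} rewire each star into a tree and have degree $O(k^2)$. The stable roommates spanner \cite{room} has degree $k$, but processes the pairs in a global order.

Section~\ref{s:pre} fixes notation. Sections~\ref{s:chain} and~\ref{s:main} prove Theorems~\ref{thm:main} and~\ref{thm:tail}, Section~\ref{s:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{s:con} lists open questions.

\section{Preliminaries}\label{s:pre}

We write $\varphi(uv)$ for the polar angle of $\ov{uv}$, and call it the \emph{direction} of $v$ from $u$. Intervals of directions are read modulo $2\pi$. To break ties, each $u\in\pset$ has a fixed linear order $\prec_u$ on the other points that refines distance from $u$. Both selection steps use these orders, and no general position is assumed. Let $\mu$ be the uniform probability measure on $\R/\theta\mathbb{Z}$. Whether $\ov{uv}$ is a Yao edge depends only on $\omega_u$, and $Y(u,v)$ denotes the set of axes for which it is. Until the end of Section~\ref{s:main} we assume $k\geq400$, so $\theta<0.01571$.

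\paragraph*{A Geometric Inequality}
If $|am|\leq|ab|$ and $\angle bam\leq\psi$, then
\begin{equation}\label{eq:tri}
|mb|\leq|ab|-(1-\psi)|am|,
\end{equation}
because $m$ is within $\psi|am|$ of the point of the segment $ab$ at distance $|am|$ from $a$.

\paragraph*{Links}
\begin{defi}[Link]
Let $\alpha\in[\theta,\pi/3]$. An ordered pair $(a,b)$ of distinct points of $\pset$ is a \emph{left link of aperture $\alpha$} if no point $x\prec_a b$ has $\varphi(ax)\in[\varphi(ab),\varphi(ab)+\alpha]$. \emph{Right links} are the mirror images. The \emph{source} of the link is $a$, its \emph{length} is $|ab|$, and its \emph{direction} is $\varphi(ab)$. A \emph{chain} from $a$ to $v$ is a sequence of links $(p_0,p_1),\dots,(p_{n-1},p_n)$ with $p_0=a$ and $p_n=v$. It is empty if $a=v$.
\end{defi}

Each link that we construct is labelled with a side and an aperture, which need not be the largest possible. Links do not depend on the axes. All statements about left links hold for right links by symmetry.

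\begin{defi}[Blocker and Window]
A left link $(a,b)$ is \emph{blocked} if some point $x\prec_ab$ has $\varphi(ax)\in(\varphi(ab)-\theta,\varphi(ab))$. Its \emph{blocker} $m$ is the point of this kind that minimizes $\angle bam$, with ties going to the point nearest to $a$. Put $\psi(a,b)=\angle bam\in(0,\theta)$. The \emph{arc} of the link is the open interval $(\varphi(am),\varphi(ab))$. Its \emph{window} $W(a,b)$ is the set of axes of $a$ that put a boundary ray in the arc.
\end{defi}

In a blocked left link, no point $x\prec_ab$ has direction in $(\varphi(am),\varphi(ab)+\alpha]$. If $a$ has a boundary ray in the arc, then the cone of $a$ containing $b$ lies within this interval. Therefore
\begin{equation}\label{eq:window}
W(a,b)\subseteq Y(a,b),\qquad \mu(W(a,b))=\psi(a,b)/\theta .
\end{equation}
In the same way, a link that is not blocked is a Yao edge for every axis.

\section{Chains of Links}\label{s:chain}

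We give three ways of producing links. The first applies to any pair of points.

\begin{lm}[Plain chain]\label{lm:plain}
For all $a,v\in\pset$ there is a chain from $a$ to $v$ of total length at most $|av|/(1-\theta)$. Its links have aperture $\theta$ and length at most $|av|$.
\end{lm}
\begin{proof}
Start from $p_0=a$. While $p_i\neq v$, let $p_{i+1}$ be the first point under $\prec_{p_i}$ whose direction from $p_i$ differs from $\varphi(p_iv)$ by at most $\theta$. This range of directions extends at least $\theta$ to one side of $p_{i+1}$, so $(p_i,p_{i+1})$ is a link. Moreover $|p_ip_{i+1}|\leq|p_iv|$, and \eqref{eq:tri} gives $(1-\theta)|p_ip_{i+1}|\leq|p_iv|-|p_{i+1}v|$. Thus the process reaches $v$, and the sum telescopes.
\end{proof}

\begin{lm}[Split]\label{lm:split}
Let $(a,b)$ be a blocked left link of aperture $\alpha$, with blocker $m$ and $\psi=\psi(a,b)$. Then $(a,m)$ is a left link of aperture $\min\{\pi/3,\alpha+\psi\}$, and $(m,b)$ is a left link of aperture $\alpha$. Moreover $|mb|<|ab|$ and $|am|+|mb|\leq(1+\psi)|ab|$.
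\end{lm}
\begin{proof}
The claim on $(a,m)$ follows from the choice of $m$, and the length bounds follow from \eqref{eq:tri}. For $(m,b)$, use complex coordinates with $a=0$ and $m$ on the positive real axis, so that $\arg b=\psi$. Since $|m|\leq|b|$, we have $\psi<\arg(b-m)\leq(\pi+\psi)/2$.

Suppose that $x\prec_m b$ has direction $\arg(b-m)+t$ from $m$, with $t\in[0,\alpha]$. This direction lies in $(0,\pi)$, and $x$ lies on the segment from $m$ to $x'=m+e^{it}(b-m)$. Now $|x'|$ strictly decreases with $t$, and $x\notin\{m,b\}$, so $|x|<|b|$. Next,
\[
e^{-it}x'=b+(e^{-it}-1)m .
\]
The second summand is zero or has argument $-(\pi+t)/2\in(\psi-\pi,\psi)$. So $x'$ is on or to the right of the line through $0$ with direction $\psi+t$. As $x'$ is in the open upper half-plane, $0<\arg x\leq\arg x'\leq\psi+\alpha$. Thus $x\prec_ab$ and $\varphi(ax)\in(\varphi(am),\varphi(ab)+\alpha]$, which is impossible.
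\end{proof}

The last construction is used after we find a short edge $\ov{wb}$ roughly parallel to a link $(a,b)$. A plain chain from $a$ to $w$ could waste length $\theta|ab|$, and we can afford only $O(\theta|wb|)$. Instead we tie a taut string to $a$ and swing it from $b$ towards $w$, letting it wrap around the points that it meets.

\begin{lm}[String chain]\label{lm:string}
Let $(a,b)$ be a left link of aperture $\alpha$. Let $w\in\pset\setminus\{b\}$ satisfy $\angle abw<\theta$ and $|wb|<|ab|/4$. There is a chain from $a$ to $w$ of total length at most $|ab|-(1-5\theta)|wb|$. It consists of left links $(p_0,p_1),\dots,(p_{n-1},p_n)$ with $p_0=a$ and $n\geq1$, called \emph{string links}, followed by a plain chain whose links have length at most $|ab|/2$. For some $R\leq|ab|-0.98|wb|$ the following hold.
\begin{enumerate}
\item[(a)] The string links have total length at most $R$.
\item[(b)] The link $(p_{i-1},p_i)$ has direction $\varphi(ab)-\beta_i$ with $0<\beta_i<\pi/2$, and aperture $\min\{\pi/3,\alpha+\beta_i\}$.
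\item[(c)] We have $\beta_1\leq\frac{4\theta}{3}\cdot\frac{|wb|}{|ab|}$, and $\angle bap_i<\theta$ for $0<i<n$.
\item[(d)] No point of $\pset$ within distance $R$ of $a$ has direction in $(\varphi(ap_1),\varphi(ab)+\alpha]$.
\end{enumerate}
\end{lm}
\begin{proof}
Put $a$ at the origin and $b$ on the positive horizontal axis, and write $w=(x,-y)$. Then $x>\frac34|ab|$ and $|y|\leq\theta|wb|$, so $\angle baw\leq\frac{4\theta}3|wb|/|ab|<\theta$. As $|aw|<|ab|$ and $(a,b)$ is a left link, $y>0$. Put $R=x+y$. Then $R\leq|ab|-(\cos\theta-\sin\theta)|wb|\leq|ab|-0.98|wb|$.

Start with $p_0=a$, $\beta_0=0$ and $R_0=R$. Suppose that $p_i$ has abscissa less than $x$. Consider the points of $\pset$ within distance $R_i$ of $p_i$ that have direction $-\beta$ from $p_i$ with $\beta\in[\beta_i,\pi/2)$. Let $p_{i+1}$ be the one with the smallest $\beta$, taking the nearest in case of a tie. Call this angle $\beta_{i+1}$, and put $R_{i+1}=R_i-|p_ip_{i+1}|$. Stop at the first $p_n$ whose abscissa is at least $x$.

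We claim that, for $i<n$, the point $p_i$ lies in the triangle with vertices $a$, $(x,0)$, $w$, and that $w$ is a candidate for $p_{i+1}$. This is clear for $i=0$. If it holds for $i$, then $p_{i+1}$ is on or above the line $p_iw$. So if $i+1<n$, then $p_{i+1}$ is in the triangle, and the direction from $p_{i+1}$ to $w$ is at least as steep as $-\beta_{i+1}$. The path $p_0\cdots p_{i+1}$ is monotone in both coordinates, so its length plus $|p_{i+1}w|$ is at most $x+y$. This proves the claim, and with it (a) and (c).

Next, for $i<n$, no point of $\pset$ within distance $R_i$ of $p_i$ has direction in $(-\beta_{i+1},\alpha]$. For $i=0$ this follows from $R<|ab|$ and the choice of $p_1$, which also give $\beta_1>0$. For $i>0$, the directions in $(-\beta_{i+1},-\beta_i]$ are excluded by the choice of $p_{i+1}$. A point within $R_i$ of $p_i$ with direction in $(-\beta_i,\alpha]$ would be within $R_{i-1}$ of $p_{i-1}$, with direction in the same interval, and this is excluded by induction. Hence (b) and (d) hold.

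The segment $p_{n-1}p_n$ meets the vertical line through $w$ at a point $w'$ with $|ww'|\leq y$. The path has length at least $x$ up to $w'$, so $|w'p_n|\leq y$. Thus $|p_nw|\leq2y\leq\theta|ab|/2$. After we append the plain chain from $p_n$ to $w$, the total length is at most
\[
x+y+\frac{2y}{1-\theta}\leq|ab|-(\cos\theta-3.1\,\theta)|wb|\leq|ab|-(1-5\theta)|wb|.\qedhere
\]
\end{proof}

\section{$\RY{k}$ Is a Spanner in Expectation}\label{s:main}

\paragraph*{The Search}
Fix $s\neq z$. We keep a set $V$ of \emph{marked} points, initially $\{z\}$. The procedure $\Route(a,b)$ takes a link with $b$ marked, and returns with $a$ marked. To \emph{follow} a chain that ends at a marked point means to call $\Route$ on its links, from the last to the first. The search follows the plain chain from $s$ to $z$.

\begin{center}
\begin{minipage}{0.95\linewidth}
\begin{tabbing}
\hspace*{0.8cm}\=\hspace*{0.8cm}\=\kill
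$\Route(a,b)$:\\
\> If a nearest marked point $v$ to $a$ has $|av|\leq\frac34|ab|$:\\
\>\> (\emph{Restart}) Follow the plain chain from $a$ to $v$, and return.\\
\> For each $w\preceq_b a$ in the cone of $b$ that contains $a$, in the order $\prec_b$:\\
\>\> (\emph{Query}) Ask whether $\ov{wb}$ is a Yao edge. If it is:\\
\>\> (\emph{Jump}) Mark $w$. Follow the plain chain from $a$ to $w$ if $|wb|\geq|ab|/4$,\\
\>\> \phantom{(\emph{Jump})} and the string chain from $a$ to $w$ otherwise. Return.\\
\> (\emph{Split}) With $m$ the blocker of $(a,b)$, call $\Route(m,b)$ and then $\Route(a,m)$.
\end{tabbing}
\end{minipage}
\end{center}

A split happens only after the query on $\ov{ab}$ has failed, so the blocker exists. Each child of a call on $(a,b)$ is shorter than $(a,b)$, or is $(a,m)$ with $m\prec_ab$. Hence the search terminates, and every link and every query has length at most $|sz|$. By the order of the queries, the edge $\ov{wb}$ of a jump survives the reverse step. So every marked point is joined to $z$ by edges of jumps. Define
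\[
L=\sum_{\text{jumps}}|wb|,\qquad \Lambda=\sum_{\text{splits}}\psi(a,b)\,|ab| .
\]

\begin{lm}\label{lm:account}
At the end of the search, $d(s,z)\leq L$ and $(1-5\theta)L\leq|sz|/(1-\theta)+\Lambda$.
\end{lm}
\begin{proof}
The first bound holds because $s$ is marked. For the second, we show that a call on $(a,b)$ increases $(1-5\theta)L-\Lambda$ by at most $|ab|$, and then apply Lemma~\ref{lm:plain}. We use induction on the recursion tree. The children of a restart have total length at most $\frac34|ab|/(1-\theta)\leq|ab|$. Those of a split have total length at most $|ab|+\psi(a,b)|ab|$. Those of a jump have total length at most $|ab|-(1-5\theta)|wb|$. For a string chain this is Lemma~\ref{lm:string}. For $|wb|\geq|ab|/4$, it holds because \eqref{eq:tri} gives
\[
\frac{|aw|}{1-\theta}\leq|ab|-|wb|+\frac{\theta|ab|}{1-\theta}\leq|ab|-(1-5\theta)|wb|.\qedhere
\]
\end{proof}

It remains to show that $\Lambda$ is typically $O(\theta L)$. We regard the axis of a point as revealed when the point is marked. For an unmarked point $a$, let $B_a$ be the union of the sets $Y(a,v)$ over the queries $\ov{av}$ made so far, all of which have failed. Put $\sigma_a=1-\mu(B_a)$, which is almost surely positive. Given the history of the search, the axes of the unmarked points are independent, and $\omega_a$ is uniform on the complement of $B_a$.

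\paragraph*{Reusing an Axis}
A \emph{run} is a sequence of calls, each a child of the previous one, whose links all have lengths in $(0.8r,r]$ for some $r$. A \emph{block} of $a$ is a maximal sequence of consecutive calls in the run that have source $a$.

A link of a plain chain has at most $0.76$ times the length of its parent, so it can only be the first call of a run. Hence all links of a run have the same side, say left. Each step of the run, from a link $(u,v)$ to its child, is of one of three types.
\begin{enumerate}
\item[(i)] A split with child $(u,m)$. The direction turns clockwise across the arc of $(u,v)$.
\item[(ii)] A jump whose child is a string link $(p_{i-1},p_i)$. The direction turns clockwise by $\beta_i$.
\item[(iii)] A split with child $(m,v)$. The direction turns counterclockwise by $\angle uvm$.
\end{enumerate}
In (i) and (ii) the aperture grows by the angle of the turn, until it reaches $\pi/3$. In (iii) it is unchanged.

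\begin{lm}\label{lm:blocks}
A run contains at most six blocks of any point $a$.
\end{lm}
\begin{proof}
We treat the directions along the run as real numbers, by adding up the turns. Consider a step of type (iii) that shortens the link by $\Delta$. By \eqref{eq:tri}, $|um|\leq\Delta/(1-\theta)$. The angle $\angle uvm$ is acute, and its sine is at most $\theta|um|/(0.8r)$. The values of $\Delta$ sum to at most $0.2r$, so all counterclockwise turns together amount to less than $\theta$.

We first show that every block of $a$ except the first has aperture $\pi/3$ throughout. Whenever a step changes the source, it moves the source in a direction within $\theta$ of the direction of the parent link. This holds by the definition of a blocker and by Lemma~\ref{lm:string}(c). Let $\varphi_0$ be the direction of the last link of the first block. Suppose that all directions from there to the second block exceeded $\varphi_0-\pi/3$. They are also below $\varphi_0+\theta$, so every move of the source would have a positive component in direction $\varphi_0$. The source could then not return to $a$. Hence the clockwise turns before the second block sum to at least $\pi/3$, and from then on the aperture is $\pi/3$.

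Now let $(a,b)$ be the last link of a block other than the first, and let $(a,b')$ be a link of a later block. The call after $(a,b)$ has a different source. Let $m$ be the blocker of $(a,b)$ if this step has type (iii), and let $m=p_1$ if it has type (ii). By \eqref{eq:tri} and Lemma~\ref{lm:string}(a), respectively,
\[
|am|\leq0.2r/(1-\theta)<|ab'| .
\]
As $(a,b')$ has aperture $\pi/3$, it follows that $\varphi(ab')\notin[\varphi(am)-\pi/3,\varphi(am)]$. Also $|ab'|<|ab|$ for type (iii), and $|ab'|\leq R$ for type (ii). So $\varphi(ab')\notin(\varphi(am),\varphi(ab)+\pi/3]$, by the choice of the blocker or by Lemma~\ref{lm:string}(d). The angle between $ab$ and $ab'$ therefore exceeds $\pi/3$.

Thus the last links of the blocks after the first have directions pairwise more than $\pi/3$ apart. There are at most five of them.
\end{proof}

Fix a moment at which $a$ is unmarked. Let $e_1,\dots,e_N$ be the calls with source $a$ that have made a split so far, in order of time. Let $r_j$, $\psi_j$ and $W_j$ be the length, angle and window of $e_j$, and let $\sigma_j$ be the value of $\sigma_a$ at that split. No call $e_j$ has returned, since that would have marked $a$. So each $e_{j+1}$ is a descendant of $e_j$. In particular $r_1\geq r_2\geq\cdots$, and no link is split twice.

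\begin{lm}\label{lm:oneblock}
For every axis $\omega$ and every block of $a$ in a run, the sum of $\sigma_j$ over the calls $e_j$ in the block with $\omega\in W_j$ is at most $11/8$.
\end{lm}
\begin{proof}
Inside the block every step has type (i), or type (ii) with $i=1$. The direction therefore moves clockwise through an interval of real numbers. This interval is tiled by the arcs of the splits and by one \emph{gap} of size $\beta_1$ for each jump. If the last call of the block is a split, we extend the interval by its arc.

A jump shortens the link by some $\Delta\geq0.98|wb|$. By Lemma~\ref{lm:string}(c), its gap is at most $\frac{4\theta}{3}\cdot\frac{\Delta}{0.98\cdot0.8r}$. The values of $\Delta$ sum to at most $0.2r$, so the gaps have total size at most $3\theta/8$.

Let $j<j'$ be consecutive indices among those in the sum. The arcs of $e_j$ and $e_{j'}$ contain two distinct reals congruent to $\omega$ modulo $\theta$. Every axis has a boundary ray in the closed interval between these two reals. At the split $e_{j'}$, an axis outside $B_a$ has no boundary ray in any arc split so far, by \eqref{eq:window}. Apart from finitely many axes, it must have a boundary ray in a gap between $e_j$ and $e_{j'}$. So $\sigma_{j'}$ is at most the total size of these gaps divided by $\theta$. The first term of the sum is at most $1$, and the others add up to at most $3/8$.
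\end{proof}

For $\omega\in B_a$, let $\ell_a(\omega)$ be the length of the first query $\ov{av}$ with $\omega\in Y(a,v)$. Put
\[
g_a=\int_{B_a}\ell_a\,d\mu,\qquad h_a=\sum_{j=1}^N\sigma_j\psi_jr_j .
\]
The next inequality is the key to the proof. It holds for every history of the search.

\begin{lm}\label{lm:key}
As long as $a$ is unmarked, $h_a\leq55\,\theta g_a$.
\end{lm}
\begin{proof}
Fix $\omega\in\bigcup_jW_j$, and let $i$ be the first index with $\omega\in W_i$. The query that defines $\ell_a(\omega)$ is some $\ov{av}$ with $v$ marked, and by \eqref{eq:window} it was made before the split $e_i$. The call $e_i$ did not restart, so $r_i\leq\frac43\ell_a(\omega)$.

For each integer $t\geq0$, the calls $e_j$ with $j\geq i$ and $0.8^{t+1}r_i<r_j\leq0.8^tr_i$ lie in one run. Lemmas~\ref{lm:blocks} and~\ref{lm:oneblock} give
\[
\sum_{j:\ \omega\in W_j}\sigma_jr_j\leq6\cdot\frac{11}8\sum_{t\geq0}0.8^tr_i=\frac{165}4\,r_i\leq55\,\ell_a(\omega).
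\]
Now integrate over $\omega$, and use $\mu(W_j)=\psi_j/\theta$.
\end{proof}

\paragraph*{Proof of Theorem~\ref{thm:main}}
Define the \emph{reserve} of an unmarked point $a$ by $\rho_a=(55\theta g_a-h_a)/\sigma_a$. Marked points have reserve $0$. By Lemma~\ref{lm:key}, all reserves are nonnegative. We claim that
\[
Z=\Lambda+\sum_a\rho_a-55\theta L
\]
is a supermartingale along the search.

A split of $(a,b)$ raises $\Lambda$ by $\psi(a,b)|ab|$ and lowers $\rho_a$ by the same amount. A query on a marked point cannot raise $Z$. Now consider a query $\ov{av}$ of length $\ell$ with $a$ unmarked. Its conditional probability of success is $q=\mu(Y(a,v)\setminus B_a)/\sigma_a$. On success, $Z$ drops by $\rho_a+55\theta\ell$. On failure, $g_a$ grows by $\ell q\sigma_a$ and $\sigma_a$ is multiplied by $1-q$. So the reserve changes by
\begin{equation}\label{eq:fail}
\frac{\rho_a+55\theta\ell q}{1-q}-\rho_a=\frac{q}{1-q}\,(\rho_a+55\theta\ell).
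\end{equation}
The expected change of $Z$ is thus at most zero, as claimed.

Initially $Z=0$, and the number of steps is bounded in terms of $\pset$. Hence $\E\Lambda\leq55\theta\,\E L$ at the end. By Lemma~\ref{lm:account},
\[
\E\,d(s,z)\leq\E L\leq\frac{|sz|}{(1-\theta)(1-60\theta)}\leq\frac{|sz|}{1-61\theta}\leq\frac{k}{k-384}\,|sz| .
\]

For the lower bound, take points $s,m,z$ with $\angle msz=\theta/2$ and $|sm|$ slightly less than $|sz|$. With probability $1/2$, the points $m$ and $z$ lie in the same cone of $s$. Then $\ov{sz}$ is not a Yao edge, and the Yao edge $\ov{ms}$ displaces $\ov{zs}$, so $d(s,z)\geq|sm|+|mz|$. The expected stretch is therefore at least a quantity that tends to $1+\sin(\theta/4)>1+k^{-1}$ as $|sm|\to|sz|$. \qed

\paragraph*{Proof of Theorem~\ref{thm:tail}}
We cap the reserves and then use an exponential supermartingale, in the manner of Freedman \cite{freed}.

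Let $\kappa_a$ be the sum of $\psi(a,b)|ab|$ over the blocked links $(a,b)$ of aperture $\theta$, left or right, that have not yet been split and satisfy $|ab|<\frac43\dist(a,V)$. If a direction $\beta$ lies in the arc of a left link $(a,b)$, then $b$ is the first point under $\prec_a$ with direction in $(\beta,\beta+\theta)$. So the arcs of the left links with source $a$ are disjoint, and the same holds for right links. Hence
\[
\kappa_a\leq\tfrac43\cdot4\pi\dist(a,V)\leq17\dist(a,V).
\]
The cap $\kappa_a$ never increases, and a split of $(a,b)$ lowers it by $\psi(a,b)|ab|$.

Put $\rho'_a=\min\{\rho_a,\kappa_a\}\geq0$ and
\[
Z'=\Lambda+\sum_a\rho'_a-(55\theta+\varepsilon)L,\qquad \varepsilon=\frac1{40},\qquad\lambda=\frac{1}{20000\,|sz|}.
\]
Only a query $\ov{av}$ with $a$ unmarked can raise $Z'$. Let it have length $\ell$ and success probability $q$. Since $v$ is marked, $\kappa_a\leq17\ell$, and so $u:=\rho'_a+55\theta\ell\leq18\ell$. On success, $Z'$ drops by at least $u+\varepsilon\ell$. On failure it rises by at most $X=\min\{qu/(1-q),17\ell\}$, by \eqref{eq:fail} and the cap. We have $\lambda\ell\leq1/20000$. Using $e^{x}\leq1+x+x^2$ for $0\leq x\leq1$ and $e^{-x}\leq1-x+x^2/2$ for $x\geq0$, we obtain
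\begin{align*}
(1-q)e^{\lambda X}+qe^{-\lambda(u+\varepsilon\ell)}
&\leq1+q\lambda u(1+17\lambda\ell)-q\lambda(u+\varepsilon\ell)+181\,q\lambda^2\ell^2\\
&\leq1+q\lambda\ell\,(487\lambda\ell-\varepsilon)\leq1 .
\end{align*}
So $e^{\lambda Z'}$ is a supermartingale. For $y\geq0$, Markov's inequality shows that at the end $\Lambda\leq(55\theta+\varepsilon)L+y|sz|$, except with probability at most $e^{-y/20000}$. Since $1-60\theta-\varepsilon>1/32$, Lemma~\ref{lm:account} then gives $d(s,z)\leq32(1.02+y)|sz|$. This proves the tail bound with $c=10^{-6}$. The last claim follows from a union bound over all pairs. \qed

\medskip
The paths that we found use no edge longer than $|sz|$. So if the construction is restricted to a unit disk graph, each pair has expected distance at most $k/(k-384)$ times its distance in that graph. Li and Zhan also asked about cones of unequal angles. With random axes, no symmetry of the cones is needed.

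\begin{col}
Let $\theta\leq1/600$. Give each point its own partition of the plane into cones of angle at most $\theta$, rotated by an independent uniform angle. After the two selection steps, every pair has expected stretch at most $(1-501\theta)^{-1}$.
\end{col}
\begin{proof}
For each point, choose greedily a set of \emph{principal} boundary rays whose consecutive angles lie in $[\theta,3\theta]$. Define windows using principal rays only, with $\mu$ now the uniform measure on rotations. Then $W(a,b)\subseteq Y(a,b)$ still holds, and $\mu(W(a,b))\geq\psi(a,b)/(3\theta)$. In Lemma~\ref{lm:oneblock}, compare each index in the sum with the third one after it. The two principal rays of $\omega$ are then at least $3\theta$ apart, so the argument applies and gives the bound $3\cdot11/8$. Thus $55$ becomes $495$ in Lemma~\ref{lm:key}. The rest of the proof uses only that the cones have angle at most $\theta$.
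\end{proof}

\section{The Worst Pair Has Unbounded Stretch}\label{s:lower}

In this section $k\geq3$ is arbitrary. Put $\gamma=\theta/16$. Fix an open interval $I$ of axes for which every boundary ray makes an angle of at least $\gamma$ with both the horizontal and the vertical. Such an interval exists, because the excluded axes form at most four arcs of total length at most $\theta/2$.

We consider simple $x$-monotone curves $\Gamma$ from $(0,0)$ to $(1,0)$, made of finitely many horizontal and vertical pieces. The vertical pieces are called \emph{risers}. Given $u\in\Gamma$ and an axis in $I$, a closed cone at $u$ is \emph{local} if it contains a direction in which $\Gamma$ leaves $u$. For any other closed cone $C$, the set $(C\cap\Gamma)\setminus\{u\}$ is compact. Let $Q(C)$ be the possibly empty set of its points nearest to $u$.

\begin{defi}[Good Curve]
An axis in $I$ is \emph{good} at $u$ if, for every closed cone $C$ at $u$ that is not local, each point of $Q(C)$ lies on a boundary ray of $C$ and is not a vertex of $\Gamma$. The curve is \emph{good} if each of its points has a good axis.
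\end{defi}

\begin{lm}\label{lm:curve}
There are arbitrarily long good curves.
\end{lm}
\begin{proof}
\emph{The curve.} Put $M=2\cot\gamma$ and $\tau=\sin^2\gamma/(24Mk)$. Let $\Gamma_0$ be the unit segment. To form $\Gamma_m$, let $b_m$ be one eighth of the length of the shortest horizontal piece of $\Gamma_{m-1}$. Choose $\ell_m\leq b_m/2$, subject to one more upper bound given below, and put $\varepsilon_m=\tau\ell_m$. On each horizontal piece of $\Gamma_{m-1}$, choose the largest possible even number of positions that are spaced $\ell_m$ apart and are at least $b_m$ from both ends. Raise by $\varepsilon_m$ the part between the first two positions, the part between the next two, and so on. The new risers have \emph{level} $m$.

There are $n_m\geq1/(2\ell_m)$ new risers, so the length grows by at least $\tau/2$. Horizontal pieces of $\Gamma_m$ have length at least $\ell_m$, and $\sum_{i\geq m}\varepsilon_i\leq2\varepsilon_m$. We show that $\Gamma=\Gamma_N$ is good for every $N$.

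\emph{Aiming the rays.} Let $u$ lie on a riser of level $j$. Suppose that the curve leaves $u$ along this riser and then turns into the horizontal piece $F$ of $\Gamma_j$. A boundary ray of $u$ is \emph{inward} if it points towards $F$ both horizontally and vertically. There may be such a piece $F$ on each side of $u$, and there are at most $k$ inward rays in all. An inward ray meets $F$ at an interior point $q_j$, because $\varepsilon_j\cot\gamma<\ell_j$.

We construct nested open intervals $I=J_j\supseteq J_{j+1}\supseteq\dots\supseteq J_N$ with $|J_m|\geq\iota_m$, where $\iota_m>0$ does not depend on $u$ and $\iota_0=|I|$. For $m>j$, axes in $J_m$ will have the following property:
\begin{quote}
$(*)$ for every inward ray, the point $q_{m-1}$ is at horizontal distance at least $3M\varepsilon_m$ from all risers of level $m$.
\end{quote}
Given $(*)$, we put $q_m=q_{m-1}$ if this point is not in a raised part. Otherwise $q_m$ is the point where the ray meets that raised part, at horizontal distance at most $\varepsilon_m\cot\gamma=M\varepsilon_m/2$ from $q_{m-1}$. In both cases $q_m$ stays inside one horizontal piece of $\Gamma_m$ as the axis ranges over $J_m$.

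To find $J_m$, require that $\ell_m\leq\iota_{m-1}b_m\tan\gamma/4$. Fix an inward ray, and let $h$ be the vertical distance from $u$ to the piece containing $q_{m-1}$. If $h\leq b_m\tan\gamma/2$, then $q_{m-1}$ is within $b_m/2$ of the riser of $u$ horizontally, and $(*)$ holds for all axes in $J_{m-1}$. Otherwise $2\ell_m/h\leq|J_{m-1}|$. As the axis turns, $q_{m-1}$ moves monotonically with speed between $h$ and $h/\sin^2\gamma$. So the axes that violate $(*)$ for this ray have total length at most
\[
\left(\frac{h|J_{m-1}|}{\ell_m\sin^2\gamma}+2\right)\frac{6M\tau\ell_m}{h}\leq\frac{12M\tau}{\sin^2\gamma}\,|J_{m-1}|=\frac{|J_{m-1}|}{2k}.
\]
Over all inward rays we remove at most $kn_m$ intervals, of total length at most $|J_{m-1}|/2$. What remains contains an interval $J_m$ of length at least $\iota_m:=\iota_{m-1}/(2kn_m+2)$.

Take an axis in $J_N$ and an inward ray, and put $q=q_N$. For each $i>j$, the point $q$ is at horizontal distance at least $2M\varepsilon_i$ from all risers of level $i$. Let $F'$ be the part of $\Gamma$ that replaced $F$, and let $p\in F'$. If no riser separates $p$ from $q$, they have the same height. Otherwise let $i$ be the least level of such a riser, counting one that contains $p$. Then the heights of $p$ and $q$ differ by at most $2\varepsilon_i$. In both cases the segment $pq$ has slope at most $1/M<\tan\gamma$ in absolute value.

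The absolute slope of the ray lies in $[\tan\gamma,\cot\gamma]$. So the ray meets $F'$ only at $q$, and all points of $F'$ beyond $q$ are farther from $u$ than $q$ is. The same is true of the curve beyond $F'$, because $|uq|\leq2\varepsilon_j/\sin\gamma<\ell_j$.

\emph{Goodness.} For $u\in\Gamma$, choose an axis in $J_N$, or in $I$ if $u$ is on no riser, such that no boundary ray passes through a vertex other than $u$. Let $C$ be a cone that is not local. By symmetry it suffices to consider the part $\Gamma^+$ of the curve after $u$, and we may assume that $\Gamma^+\setminus\{u\}$ meets $C$. The directions of $C$ in $[-\pi/2,\pi/2]$ form an interval $[\beta_1,\beta_2]$. This interval avoids the initial direction $\beta_0\in\{0,\pm\pi/2\}$ of $\Gamma^+$, and by symmetry we may assume that $\beta_0<\beta_1$.

Then $\Gamma^+$ first enters $C$ at a point $q$ of the boundary ray with direction $\beta_1$. If $\beta_1>0$, every other point of $\Gamma^+\cap C$ apart from $u$ is weakly above and weakly to the right of $q$, and so is farther from $u$. If $\beta_1<0$, the ray is inward, and we have just shown that all later points are farther from $u$. In both cases $q$ is the unique nearest point on $\Gamma^+$.
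\end{proof}

\begin{lm}\label{lm:kill}
Let $\Gamma$ be good and let $\eta>0$. There is a finite set $\pset$ at Hausdorff distance at most $\eta$ from $\Gamma$ such that, with positive probability, $\RY{k}$ has no edge longer than $\eta$.
\end{lm}
\begin{proof}
Place \emph{sites} along $\Gamma$ at intervals of arc length $\delta$, where $\delta$ will be sufficiently small. For each site, choose two independent uniform points in the disk of radius $\delta$ around it, and call them \emph{partners}. These $O(1/\delta)$ points form $\pset$. We show that for some outcome there are axes for which every Yao edge longer than $\eta$ is discarded.

\emph{Crossings.} Take $u\in\Gamma$ with a good axis. At a point $q\in Q(C)$, the piece of $\Gamma$ is neither parallel nor perpendicular to the boundary ray. So the distance from $u$ strictly increases as we move along the piece into $C$. In particular, each boundary ray carries at most one such pair $(C,q)$. Fix $\zeta>0$ such that $\Gamma$ is straight within distance $3\zeta$ of each of these points $q$.

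There are a neighborhood $U$ of $u$ and an interval $J\subseteq I$ around the good axis, with $|J|<\theta/2$, such that the following hold for all $a\in U$, all axes in $J$ and all small $\delta$. Let $C'$ be the cone at $a$ that corresponds to $C$.
\begin{itemize}
\item If $C$ is local, then $C'$ contains a point of $\pset$ within distance $\eta$ of $a$.
\item If $C$ is not local and $Q(C)$ is empty, all points of $\pset$ in $C'$ are within distance $\eta$ of $a$.
\item For each $q\in Q(C)$, the corresponding ray of $a$ meets $\Gamma$ at a point $q'$ within distance $\zeta$ of $q$, called a \emph{crossing}. The distances $|aq'|$ are bounded away from zero. Every point of $\pset$ in $C'$ that is closer to $a$ than $q'$ lies within $\eta$ of $a$, or within $\zeta$ of $Q(C)$.
\end{itemize}
The first item holds because a local cone contains a direction of $\Gamma$ in its interior. For the other two, remove from $\Gamma$ small open disks around $u$ and around the points of $Q(C)$. The remaining compact set misses $C$ in the second case, and misses the closed sector of $C$ of radius $|uq|$ in the third. This persists under small perturbations.

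By compactness, finitely many of the neighborhoods $U$ cover all the disks around the sites, with each disk inside one of them, once $\delta$ is small. Fix $\kappa\leq\sin\gamma/40$ such that $20\kappa<|J|$ for all the corresponding intervals $J$. Call an axis of a point \emph{allowed} if none of its boundary rays is within angle $5\kappa$ of the direction to its partner.

\emph{Discarding one edge.} Consider a crossing $q'$ for a point $a$. Take coordinates with origin $q'$, with the first axis along the ray away from $a$ and the second pointing into $C'$. Near $q'$, the curve is a line with direction $\chi\in[\gamma,\pi/2-\gamma]$. Call a site \emph{near} if it is within $4\delta/\sin\gamma$ of $q'$. Say that $q'$ is \emph{trapped} if
\begin{itemize}
\item the two points $v,w$ of the site nearest to $q'$ are within $\kappa^2\delta/2$ of $(-\delta/4,\ \kappa^2\delta)$ and $(-\delta/4-\kappa\delta,\ -\kappa^2\delta)$, respectively; and
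\item the points of every other near site are within $\kappa\delta$ of that site.
\end{itemize}
This event depends only on the near sites. Its probability is at least some $p>0$ that does not depend on $\delta$.

Suppose that $q'$ is trapped. Then $v\in C'$, $w\notin C'$ and $|av|\leq|aq'|-\delta/5$. Let $x\neq v$ be a point of $\pset\cap C'$ within $\zeta$ of $q$. Its second coordinate is nonnegative. Hence its first coordinate is at least $-2\kappa\delta/\sin\gamma\geq-\delta/20$ if its site is near, and is positive otherwise. So $|ax|>|av|$. Next, $|wv|\leq2\kappa\delta$, and all other points are at least $(\delta/4)\sin\gamma-3\kappa\delta\geq7\kappa\delta$ away from $w$. So $\ov{wv}$ is a Yao edge for every axis of $w$. Finally, for small $\delta$ we have $\angle avw\leq5\kappa$ and $|wv|<|av|$. If $v$ has an allowed axis, then $a$ and $w$ are in the same cone of $v$, and $\ov{av}$ cannot survive the reverse step.

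Consequently, suppose that every point has an allowed axis in its interval $J$ for which all its crossings are trapped. Then every Yao edge longer than $\eta$ is of the form $\ov{av}$ above, and is discarded.

\emph{Choosing the axes.} Condition on the positions of $a$ and its partner. The interval $J$ contains $\Omega(\delta^{-1/2})$ allowed axes that are pairwise at least $\sqrt\delta$ apart. Each has at most $k$ crossings. All these crossings are $\Omega(\sqrt\delta)$ apart from each other and far from $a$, so their trapping events are independent. The probability that none of these axes has all its crossings trapped is at most $(1-p^k)^{\Omega(\delta^{-1/2})}$. For small $\delta$, a union bound over the $O(1/\delta)$ points gives an outcome in which every point has a suitable axis.

Fix this set $\pset$ and these axes. The cones are half-open, so decreasing each axis by a small enough amount changes the contents of no cone. The same graph therefore arises with positive probability.
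\end{proof}

\paragraph*{Proof of Theorem~\ref{thm:lower}}
Take a good curve $\Gamma$ of length more than $2t$, and apply Lemma~\ref{lm:kill}. Let $s,z\in\pset$ be within $\eta$ of the two ends of $\Gamma$. If $\eta$ is small enough, every $s$-$z$ path with edges of length at most $\eta$ is longer than $t|sz|$. Otherwise, letting $\eta\to0$, the Arzel\`a--Ascoli theorem would give a curve of length at most $t$ inside $\Gamma$ that joins its two ends. So on this set $\pset$ the pair $s,z$ has stretch above $t$ with some probability $p_0>0$.

Now take $\lfloor n/|\pset|\rfloor$ translates of $\pset$ at mutual distances greater than $t$ times the diameter of $\pset$, and put the remaining points equally far away. A point outside a copy cannot displace an edge inside that copy in either selection step. A path that leaves a copy is longer than $t|sz|$. So each copy independently contains a pair of stretch above $t$ with probability at least $p_0$. The graph is thus a $t$-spanner with probability at most $(1-p_0)^{\lfloor n/|\pset|\rfloor}$. \qed

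\section{Conclusion and Future Work}\label{s:con}

With independent random axes, the reverse Yao step bounds the degree while keeping the expected stretch of every pair at $1+O(k^{-1})$, for both parities of $k$. No constant bound holds for all pairs at once. Together these results resolve Conjecture~\ref{cj}. The threshold $k\geq400$ was not optimized, and the smallest $k$ with bounded expected stretch is unknown. Three other questions remain open.
\begin{itemize}
\item We have shown that the stretch of the worst pair is unbounded, and that it is $O(\log n)$ with high probability. What is its true rate of growth?
\item Our supermartingale uses the independence of the axes. For odd $k$, does one random axis shared by all points already give bounded expected stretch?
\item Splits and strings rely on the cyclic order of directions in the plane. Does Theorem~\ref{thm:main} hold for randomly rotated cone partitions in higher dimensions?
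\end{itemize}

\end{document}
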